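\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=green!38!black,urlcolor=blue!55!black]{hyperref}
\newcommand{\arXiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
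\DeclareMathOperator{\Ran}{Ran}

\title[A short proof of optimal Wannier decay]{A short proof of optimal Wannier decay in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Tao and Yang showed that a Bloch bundle over the three torus with nonzero Chern class has an orthonormal Wannier basis in which one generator is $\cO(\abs{x}^{-5/2})$ and the others are exponentially localized. We give a simpler, self-contained proof. The gauge is given by one formula, and its Fourier coefficients factor exactly into two elementary integrals.
\end{abstract}

\maketitle

\section{Introduction}

In dimension at most three, a family of Bloch bands has an exponentially localized orthonormal Wannier basis exactly when its first Chern class is zero \cite{Panati,Brouder07,MPPT}. For the remaining families one looks for the best power law. In dimension two this is $\cO(\abs{x}^{-2})$, as predicted by Thouless \cite{Thouless84} and established in \cite{LiEtAl24,BTY}. In dimension three, Becker--Tao--Yang first reached $\cO(\abs{x}^{-7/3})$ in \cite{BTY}, and then the optimal rate $\cO(\abs{x}^{-5/2})$ in \cite{BTY26}.

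In this note we reprove the last result with a different gauge. The decay estimate needs only integration by parts and the boundedness of the Fresnel integral.

We work in the setting of \cite{BTY26}. Fix a lattice $\Gamma\subset\R^3$, write $\Gamma^*$ for its dual, and let $P(k)$, $k\in\R^3$, be orthogonal projections on $\cH=L^2(\R^3/\Gamma)$.

\begin{assumption}\label{ass:A}
All $P(k)$ have the same finite rank $r\ge1$, and $P$ is a real analytic function of $k$ with values in $\cL(\cH,C^\infty(\R^3/\Gamma))$. For $p\in\Gamma^*$,
\[
 P(k+p)=\tau(p)P(k)\tau(p)^{-1},\qquad\text{where}\quad \tau(p)f(u)=e^{-\ii p\cdot u}f(u).
\]
\end{assumption}

Gluing $\Ran P(k)$ to $\Ran P(k+p)$ by $\tau(p)$ produces the \emph{Bloch bundle} $E\to\R^3/\Gamma^*$. By a \emph{Bloch frame} we mean measurable maps $\phi_1,\ldots,\phi_r:\R^3\to\cH$ with $\phi_a(k+p)=\tau(p)\phi_a(k)$ whose values form an orthonormal basis of $\Ran P(k)$ for almost all $k$. Its \emph{Wannier functions} are
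\begin{equation}\label{eq:wannier}
 w_a(x)=\frac1{\abs{\R^3/\Gamma^*}}\int_{\R^3/\Gamma^*}e^{\ii k\cdot x}\phi_a(k,x)\dd k,\qquad x\in\R^3.
\end{equation}
The $\Gamma$-translates of these $r$ \emph{generators} make up an orthonormal \emph{Wannier basis}. We write $\ang{x}=(1+\abs{x}^2)^{1/2}$.

\begin{theorem}[Becker--Tao--Yang \cite{BTY26}]\label{thm:main}
Let $P$ satisfy Assumption~\ref{ass:A}, with $c_1(E)\ne0$. Then $E$ has a Bloch frame for which $w_1,\ldots,w_{r-1}$ are exponentially decaying and
\[
 \abs{w_r(x)}\le C\ang{x}^{-5/2},\qquad x\in\R^3.
\]
If $\alpha>5/2$, there is no Wannier basis for $E$ whose generators are all $\cO(\ang{x}^{-\alpha})$.
\end{theorem}

The second statement is deduced in \cite{BTY26} from the theorem of Monaco--Panati--Pisante--Teufel that a Bloch frame in $H^1_{\mathrm{loc}}$ forces $c_1(E)=0$ \cite[Theorem~2.5]{MPPT}. For completeness, we prove it directly at the end of Section~\ref{sec:proof}.

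For the first statement, the frame has to be singular somewhere, and both proofs place the singularity on closed curves. In \cite{BTY26} these are helices. A section with prescribed zeros is glued together, and its transverse Fourier transform is expanded asymptotically by means of distributions and a dyadic estimate of the remainder. The integral along a helix has degenerate stationary points. These are damped by a rotating angular profile and estimated by van der Corput's lemma on dyadic intervals.

Our curves are planar graphs $k_2=h(k_3)$, where $h$ consists of two \emph{parabolic arcs}. A smooth periodic function must have inflection points, but this $h$ is only $C^1$ and $\abs{h''}$ is a nonzero constant. So there are no degenerate stationary points, and one fixed profile serves along the whole curve. The gauge is then the explicit function \eqref{eq:gauge}, and the asymptotic expansion is replaced by the identity \eqref{eq:product}. The three factors in that identity account for the exponent $5/2=1+1+\frac12$. The jumps of $h''$ only contribute a tail of order $\abs{x}^{-3}$.

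\subsection*{Related works}
The study of exponential localization goes back to Kohn \cite{Kohn59} and Nenciu \cite{Nenciu83}; the survey \cite{Kuchment16} describes its history. The exponent $5/2$ was suggested in \cite{MPPT}, where Bloch frames in $H^s_{\mathrm{loc}}$ are constructed for all $s<1$.

Several ingredients below come from earlier work. The reduction to a line bundle in adapted coordinates, which we reprove, is that of \cite[Proposition~2.2 and Lemma~4.1]{BTY}. The idea of gaining decay by bending the singular curve is also from \cite{BTY}. The use of an odd angular profile, with vanishing derivative in the directions where the curvature gives no gain, is from \cite{BTY26}. The same cancellation underlies Lemma~\ref{lem:transverse}. Phases made from a smooth step function of a quotient of coordinates were used by Benedetto--Czaja--Gadzi\'nski--Powell \cite{BCGP} to show that the Balian--Low theorem is sharp. The contribution of this note is the piecewise parabolic gauge and the resulting product formula.

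\subsection*{AI usage statement}
The construction, the proofs and the text of this note were produced by an AI model, Claude.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We start by choosing coordinates. Changes of lattice basis act on $H^2(\R^3/\Gamma^*;\Z)\simeq\Z^3$ through all of $\mathrm{SL}_3(\Z)$, which is transitive on primitive vectors. Linear changes of variables do not affect decay rates. So, with $\T=\R/2\pi\Z$, we can assume that $\Gamma=\Z^3$, that $\R^3/\Gamma^*=\T^3$, and that $c_1(E)$ is a nonzero multiple of $[dk_1\wedge dk_2]/4\pi^2$.

Identify $\cH$ with $L^2(\Omega)$, $\Omega=[0,1)^3$. We replace $P(k)$ by $e^{\ii k\cdot u}P(k)e^{-\ii k\cdot u}$ and $\phi_a(k,u)$ by $e^{\ii k\cdot u}\phi_a(k,u)$, where $u\in\Omega$. Projections and frames are now periodic in $k$, and \eqref{eq:wannier} becomes
\begin{equation}\label{eq:coefficients}
 w_a(n+u)=\widehat\phi_a(n)(u),\quad n\in\Z^3,\qquad\text{where}\quad
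 \widehat f(\xi)=\frac1{(2\pi)^3}\int_Qe^{\ii\xi\cdot k}f(k)\dd k
\end{equation}
and $Q=[-\pi,\pi]^3$. Let $X$ be the space of bounded continuous functions on $\Omega$ with the supremum norm. By Assumption~\ref{ass:A}, $P$ is analytic with values in $\cL(\cH,X)$. A section satisfies $\phi=P\phi$, so if it is smooth or analytic with values in $\cH$, then it is so with values in $X$.

The first lemma is standard. It uses the fact that complex line bundles over $\T^3$ with the same first Chern class are smoothly isomorphic \cite[Chapter~17, Theorem~3.4]{Husemoller}.

\begin{lemma}\label{lem:reduction}
Let $g:\T\to S^1$ be smooth with winding number one. There are an integer $m\ne0$, analytic maps $\phi_1,\ldots,\phi_{r-1}:\T^3\to X$ and a smooth map $\psi:\T\times\R\times\T\to X$ such that $\phi_1(k),\ldots,\phi_{r-1}(k),\psi(k)$ is an orthonormal basis of $\Ran P(k)$ for all $k$, and
\begin{equation}\label{eq:twist}
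 \psi(k_1,k_2-2\pi,k_3)=g(mk_1)\psi(k).
\end{equation}
\end{lemma}

\begin{proof}
A complex bundle of rank at least two has real rank greater than three, so a generic smooth section over $\T^3$ has no zeros. By induction, $E$ has $r-1$ smooth orthonormal sections. Approximate them uniformly by $\cH$-valued trigonometric polynomials, and apply $P(k)$. For a close enough approximation the resulting analytic sections are independent at every point, and the Gram--Schmidt process gives $\phi_1,\ldots,\phi_{r-1}$.

Their orthogonal complement in $E$ is a line bundle $L$ with $c_1(L)=c_1(E)$. Let $L_m$ be the line bundle whose sections are the functions on $\T\times\R\times\T$ with
\[
 f(k_1,k_2+2\pi,k_3)=g(mk_1)f(k).
\]
Its transition function has winding number $m$, so $c_1(L_m)=\pm m[dk_1\wedge dk_2]/4\pi^2$, with a sign independent of $m$. Hence there is a smooth isomorphism $L_m\to L$ for some $m\ne0$, and we normalize it to be unitary. It has the form $f\mapsto f\psi$, where $\psi$ is a unit vector satisfying \eqref{eq:twist}.
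\end{proof}

The Fourier coefficients of an analytic map $\T^3\to X$ decay exponentially in $X$, by Cauchy's theorem. Thus $w_1,\ldots,w_{r-1}$ decay exponentially, and it remains to construct $\phi_r$.

Fix smooth functions $\vartheta:\R\to\R$ and $\beta:[0,2\pi]\to\R$ such that
\[
 \vartheta(t)=0\ \text{ for }t\le-1,\qquad \vartheta(t)+\vartheta(-t)=1,\qquad
 \beta=-\pi\ \text{ near }0,\qquad \beta=\pi\ \text{ near }2\pi.
\]
Apply Lemma~\ref{lem:reduction} with $g=e^{\ii\beta}$, extended periodically, and let
\[
 h(s)=s\Bigl(1-\frac{\abs{s}}\pi\Bigr),\qquad \abs{s}\le\pi.
\]
The periodic extension of $h$ is $C^1$. We have $\abs{h}\le1$ and $\abs{h'}\le1$, and $h''=\mp2/\pi$ for $\pm s>0$. For $k\in Q$, let $y\in[0,2\pi)$ be the residue of $mk_1$ modulo $2\pi$. Ignoring the null set $\{y=0\}$, we define
\begin{equation}\label{eq:gauge}
 \phi_r(k)=v(k)\psi(k),\qquad
 v(k)=\exp\left(\ii\beta(y)\,\vartheta\Bigl(\frac{k_2-h(k_3)}{\sin(y/2)}\Bigr)\right),
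\end{equation}
and extend $\phi_r$ periodically; see Figure~\ref{fig:gauge}. Since $\abs{v}=1$, this completes a Bloch frame. Note that
\begin{equation}\label{eq:ends}
 v(k)=1\ \text{ for }k_2\le-2,\qquad v(k)=g(mk_1)\ \text{ for }k_2\ge2.
\end{equation}
By \eqref{eq:twist}, the periodic section $\phi_r$ therefore equals $\psi$ for $2-2\pi\le k_2\le-2$. In particular, it is smooth across the faces $k_2=\pm\pi$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,scale=0.85]
  \begin{scope}
    \fill[blue!15]
      plot[domain=-3.14:3.14,samples=61] (\x,{sin(deg(\x)/2)})
      -- plot[domain=3.14:-3.14,samples=61] (\x,{-sin(deg(\x)/2)}) -- cycle;
    \draw[black!45] (-3.14,-1.8) rectangle (3.14,1.8);
    \fill[blue!65!black] (0,0) circle (2.2pt);
    \node at (0,1.2) {$v=g(mk_1)$};
    \node at (0,-1.2) {$v=1$};
    \node[below] at (0,-1.8) {$mk_1$};
    \node[left] at (-3.14,0) {$k_2$};
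  \end{scope}
  \begin{scope}[xshift=8.4cm]
    \draw[black!45] (-3.14,-1.8) rectangle (3.14,1.8);
    \draw[very thick,blue!65!black]
      plot[domain=-3.14:3.14,samples=81] (\x,{\x*(1-abs(\x)/3.14)});
    \node at (1.57,1.25) {$k_2=h(k_3)$};
    \node[below] at (0,-1.8) {$k_3$};
    \node[left] at (-3.14,0) {$k_2$};
  \end{scope}
\end{tikzpicture}
\caption{Left: for fixed $k_3$, the function $v$ turns from $1$ to $g(mk_1)$ inside the shaded layer, which is pinched at the singular point. Right: as $k_3$ varies, the whole picture is translated along two parabolic arcs.}
\label{fig:gauge}
\end{figure}

Put
\[
 V(k)=v(k)-\tfrac12\bigl(1+g(mk_1)\bigr),\qquad \Lambda=\Z\times(\Z+\tfrac12)\times\Z.
\]
By \eqref{eq:ends}, $V$ takes opposite values on the faces $k_2=\pm\pi$, so it is natural to expand it with frequencies in $\Lambda$. In particular, $\abs{\xi_2}\ge1/2$ for every frequency $\xi$.

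\begin{proposition}\label{prop:product}
For $\xi\in\Lambda$,
\begin{equation}\label{eq:product}
 (2\pi)^3\,\widehat V(\xi)=\frac{\ii}{\xi_2}\,A_{\xi_2}(\xi_1)\,B_{\xi_2}(\xi_3),
\end{equation}
where
\[
 A_\lambda(\ell)=\int_{-\pi}^\pi e^{\ii\ell s}K_\lambda(ms)\dd s,\qquad
 B_\lambda(\ell)=\int_{-\pi}^\pi e^{\ii(\ell s+\lambda h(s))}\dd s,
\]
and $K_\lambda$ is the $2\pi$-periodic function given by
\[
 K_\lambda(y)=\int_{-1}^1e^{\ii\lambda t\sin(y/2)}\,\partial_t\bigl(e^{\ii\beta(y)\vartheta(t)}\bigr)\dd t,\qquad 0\le y<2\pi.
\]
\end{proposition}

\begin{proof}
Fix $k_1$ and $k_3$ with $y\ne0$, and integrate by parts in $k_2$. There is no boundary term, because both $V$ and $e^{\ii\xi_2k_2}$ take opposite values at $k_2=\pm\pi$. The substitution $k_2=h(k_3)+t\sin(y/2)$ then gives
\[
 \int_{-\pi}^\pi e^{\ii\xi_2k_2}V\dd k_2
 =\frac{\ii}{\xi_2}\int_{-\pi}^\pi e^{\ii\xi_2k_2}\,\partial_{k_2}v\dd k_2
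 =\frac{\ii}{\xi_2}\,K_{\xi_2}(mk_1)\,e^{\ii\xi_2h(k_3)}.
\]
Multiply by $e^{\ii(\xi_1k_1+\xi_3k_3)}$ and integrate in $k_1$ and $k_3$.
\end{proof}

We estimate the two factors separately.

\begin{lemma}\label{lem:transverse}
For $\abs{\lambda}\ge1/2$ and $\ell\in\Z$, we have $\abs{A_\lambda(\ell)}\le C\abs{\lambda}^{-1}(1+\abs{\ell/\lambda})^{-3}$.
\end{lemma}

\begin{proof}
We first check that $K_\lambda$ is smooth across $y=0$. Let $G_\pm=\partial_t(e^{\pm\ii\pi\vartheta})$. Differentiating $e^{\ii\pi\vartheta(-t)}=-e^{-\ii\pi\vartheta(t)}$ shows that $G_+(-t)=G_-(t)$. For small $y<0$ we thus have
\[
 K_\lambda(y)=K_\lambda(y+2\pi)=\int_{-1}^1e^{-\ii\lambda t\sin(y/2)}G_+(t)\dd t
 =\int_{-1}^1e^{\ii\lambda t\sin(y/2)}G_-(t)\dd t.
\]
The last integral is also the definition of $K_\lambda(y)$ for small $y\ge0$. Hence $K_\lambda\in C^\infty(\T)$.

On $[0,2\pi]$, write $K_\lambda(y)=F(y,\lambda\sin(y/2))$. Here $F(y,z)$ is the Fourier transform in $t$ of the smooth function $\partial_t(e^{\ii\beta(y)\vartheta(t)})$, which is supported in $\abs{t}\le1$. All derivatives of $F$ are therefore $\cO(\ang{z}^{-2})$, uniformly in $y$. By the chain rule,
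\[
 \int_0^{2\pi}\abs{\partial_y^jK_\lambda(y)}\dd y
 \le C_j\abs{\lambda}^j\int_0^{2\pi}\ang{\lambda\sin(y/2)}^{-2}\dd y\le C_j'\abs{\lambda}^{j-1}.
\]
Integration by parts on $\T$ gives $\abs{\ell}^j\abs{A_\lambda(\ell)}\le C_j'\abs{m}^j\abs{\lambda}^{j-1}$. Use this with $j=0$ and $j=3$.
\end{proof}

\begin{lemma}\label{lem:fresnel}
For $\abs{\lambda}\ge1/2$ and $\ell\in\Z$, we have $\abs{B_\lambda(\ell)}\le C\abs{\lambda}^{-1/2}(1+\abs{\ell/\lambda})^{-3}$.
\end{lemma}

\begin{proof}
On each of $[-\pi,0]$ and $[0,\pi]$, the phase $q(s)=\ell s+\lambda h(s)$ is a quadratic polynomial with leading coefficient $\pm\lambda/\pi$. The Fresnel integrals $\int_a^be^{\ii t^2}\dd t$ are bounded uniformly in $a$ and $b$, so completing the square gives $\abs{B_\lambda(\ell)}\le C\abs{\lambda}^{-1/2}$. This suffices when $\abs{\ell}\le2\abs{\lambda}$.

If $\abs{\ell}>2\abs{\lambda}$, then $\abs{q'}\ge\abs{\ell}/2$. Since $e^{\ii q}/q'$ is continuous on $\T$, we can integrate by parts without boundary terms:
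\[
 B_\lambda(\ell)=\int_{-\pi}^\pi\frac{q''}{\ii(q')^2}\,e^{\ii q}\dd s
 =-\int_{-\pi}^\pi\frac{q''}{(q')^3}\,(e^{\ii q})'\dd s.
\]
On each of the two intervals, $q''/(q')^3$ is monotone and of size $\cO(\abs{\lambda}\abs{\ell}^{-3})$. One more integration by parts, on each interval separately, yields
\[
 \abs{B_\lambda(\ell)}\le C\abs{\lambda}\abs{\ell}^{-3}=C\abs{\lambda}^{-2}\abs{\ell/\lambda}^{-3}.
\]
This implies the claim, as $\abs{\lambda}\ge1/2$ and $\abs{\ell/\lambda}>2$.
\end{proof}

\begin{proof}[Proof of the decay bound in Theorem~\ref{thm:main}]
We have $(1+\abs{\xi_1/\xi_2})(1+\abs{\xi_3/\xi_2})\ge\abs{\xi}/\abs{\xi_2}$. So Proposition~\ref{prop:product} and the two lemmas give
\begin{equation}\label{eq:V}
 \abs{\widehat V(\xi)}\le C\abs{\xi_2}^{-5/2}\Bigl(\frac{\abs{\xi_2}}{\abs{\xi}}\Bigr)^3\le C'\ang{\xi}^{-5/2},\qquad\xi\in\Lambda.
\end{equation}

It remains to multiply by the smooth vector $\psi$. Take $\chi\in C_c^\infty((-\pi,\pi))$ equal to one near $[-2,2]$, and set $b=\chi(k_2)\psi$. On $Q$,
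\[
 \phi_r=Vb+b_0,\qquad b_0=(1-\chi(k_2))\phi_r+\tfrac12\bigl(1+g(mk_1)\bigr)b.
\]
Both $b_0$ and $e^{\ii k_2/2}b$ extend to smooth maps $\T^3\to X$; for $b_0$ this uses the observation after \eqref{eq:ends}. Thus $\widehat b_0(n)$ decays rapidly in $X$, and on $Q$ we have $b=\sum_{\zeta\in\Lambda}\widehat b(\zeta)e^{-\ii\zeta\cdot k}$ with coefficients decaying rapidly in $X$. For $n\in\Z^3$ and $\zeta\in\Lambda$, the difference $n-\zeta$ lies in $\Lambda$, and $\ang{n}\le2\ang{n-\zeta}\ang{\zeta}$. Hence \eqref{eq:V} gives
\[
 \bigl\|\widehat{Vb}(n)\bigr\|_X
 =\Bigl\|\sum_{\zeta\in\Lambda}\widehat V(n-\zeta)\,\widehat b(\zeta)\Bigr\|_X
 \le C\ang{n}^{-5/2}\sum_{\zeta\in\Lambda}\ang{\zeta}^{5/2}\bigl\|\widehat b(\zeta)\bigr\|_X
 \le C'\ang{n}^{-5/2}.
\]
By \eqref{eq:coefficients}, $\abs{w_r(x)}\le C\ang{x}^{-5/2}$ for all $x\in\R^3$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:main}]
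Suppose that a Bloch frame $\widetilde\phi_1,\ldots,\widetilde\phi_r$ has Wannier functions $\cO(\ang{x}^{-\alpha})$ with $\alpha>5/2$. Since $\sum_{n\in\Z^3}\ang{n}^{2-2\alpha}<\infty$, \eqref{eq:coefficients} and Plancherel's theorem give $\widetilde\phi_a\in H^1(\T^3;\cH)$. Let $f(k)$ be the determinant of this frame in the basis of Lemma~\ref{lem:reduction}. It is a polynomial in bounded $H^1_{\mathrm{loc}}$ functions. Together with \eqref{eq:twist}, this shows that
\[
 f\in H^1_{\mathrm{loc}}(\T\times\R\times\T),\qquad\abs{f}=1,\qquad f(k_1,k_2+2\pi,k_3)=g(mk_1)f(k).
\]
In the sense of distributions,
\[
 \partial_2(\bar f\,\partial_1f)-\partial_1(\bar f\,\partial_2f)
 =\partial_2\bar f\,\partial_1f-\partial_1\bar f\,\partial_2f=0.
\]
The first equality holds for smooth functions and passes to $H^1_{\mathrm{loc}}$ limits. The second follows from $\partial_j\bar f=-\bar f^2\partial_jf$. Consequently $N(k_2)=\int_{\T^2}\bar f\,\partial_1f\dd k_1\dd k_3$ is constant almost everywhere. But $g$ has winding number one, so $N(k_2+2\pi)-N(k_2)=4\pi^2\ii m\ne0$, a contradiction.
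\end{proof}

\end{document}
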